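\documentclass[prd,aps,amssymb,amsmath]{revtex4}

\begin{document}

\title{Mixing-independent sum rules for semi-leptonic decays of $D_s^+$, $D^+$ and $D^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalized linear sigma model describes the decays $D_{(s)}\to Pe^+\nu_e$, with $P=\pi,K,\eta,\eta'$, mostly at the order-of-magnitude level. Lattice QCD has since settled the $\pi$ and $K$ channels, but predictions for $\eta$ and $\eta'$ still depend on a mixing scheme and an unknown gluonic amplitude. We derive two sum rules that contain neither. They hold for any number of two-quark nonets, four-quark nonets and glueballs, with any potential and any derivative couplings. The remainder of the first is of second order in $m_s-m_d$ and also violates the OZI rule. With lattice input it fixes a combination of the four $\eta$ and $\eta'$ form factors to be $0.868(17)$, where experiment gives $0.855(17)$. The second, with $D_s^+$ data, gives $f_+^{D\to\eta}(0)=0.338(17)$, where experiment gives $0.345(9)$. Our errors include power-counting estimates of the remainders. The sum rules extend to scalar mesons.
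\end{abstract}

\maketitle

\section{Introduction}

A semi-leptonic charm decay leaves a light quark-antiquark pair of known flavor, and so shows how that pair is shared among mesons that mix. Fariborz, Jora, Schechter and Shahid \cite{FJSS11,FJSS14} used this to test a linear sigma model with two-quark and four-quark nonets \cite{global}. They computed seven widths in Ref.~\cite{FJSS14}. The width of $D_s^+\to K^0e^+\nu_e$ matched experiment, that of $D^+\to\eta'e^+\nu_e$ respected the existing limit, and the other five agreed in order of magnitude.

The $\pi$ and $K$ form factors at zero momentum transfer are now known from lattice QCD to better than 1\% \cite{FNAL}. The open problem is the isosinglet sector, where mixing matters most. The only lattice calculation known to us treats $D_s^+$ decays at unphysical quark masses \cite{Bali}. Two recent light-cone sum rule analyses that include the two-gluon term give $f_+^{D\to\eta}(0)=0.380\pm0.130$ \cite{MR} and $0.370^{+0.031}_{-0.024}$ \cite{HCY}. Both use the single-angle mixing scheme \cite{FKS}, as does the usual analysis of ratios of these widths \cite{DRB}. Bolognani {\it et al.} \cite{BNSV} have stressed, for non-leptonic decays, that one angle cannot consistently relate $\eta$ and $\eta'$ amplitudes once SU(3) is broken.

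Here we eliminate the mixing. We subtract the $D_s^+$ amplitude from the $D^+$ amplitude for each neutral meson, and then sum the squares over the mesons. The subtraction removes the flavor-singlet amplitude, and the sum removes the rotation matrix. The resulting relations are immediate if one assumes a single angle and an exact OZI rule. Our result, new as far as we know, is that they survive without these assumptions, with explicit and doubly suppressed remainders.

Three earlier ideas enter. Leutwyler \cite{Leut} used a sum of squares over $\eta$ and $\eta'$ for the octet decay constants. Gavrilova {\it et al.} \cite{GGPS} showed that U-spin relations symmetric under $d\leftrightarrow s$ have no first-order correction, and applied this to hadronic charm decay rates. The separation of neutral propagators into connected and disconnected parts comes from partially quenched chiral perturbation theory \cite{BG}.

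Section II introduces the currents and derives the sum rules. Section III compares them with experiment and extends them to scalars. Section IV summarizes the results and their limits.

\section{The Hadronic Vector Currents}

Let $D_i=c\bar q_i$, so that $D_u,D_d,D_s$ are $D^0,D^+,D_s^+$. We write
\begin{equation}
\langle P(p')|\bar q_j\gamma_\mu c|D_i(p)\rangle=f_+(q^2)(p+p')_\mu+f_-(q^2)q_\mu,\qquad q=p-p'.
\end{equation}
Only $f_+$ contributes for massless leptons. We treat $\eta$ and $\eta'$ as stable, so the form factors can be taken real. At a common value of $q^2$, define
\begin{equation}
a_P=f_+^{D^+\to P},\quad b_P=f_+^{D_s^+\to P}\quad(P=\pi^0,\eta,\eta'),\qquad
F_{ds}=f_+^{D^+\to\bar K^0},\quad F_{sd}=f_+^{D_s^+\to K^0}.
\end{equation}
The first index of $F$ labels the spectator and the second the daughter quark. In the isospin limit we put $F_{dd}=f_+^{D^0\to\pi^-}$. Then
\begin{equation}
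a_{\pi^0}^2=\tfrac12F_{dd}^2,\qquad b_{\pi^0}=0,\qquad f_+^{D^0\to K^-}=F_{ds}.
\label{iso}
\end{equation}
We also use the vectors ${\bf a}=(a_\eta,a_{\eta'})$ and ${\bf b}=(b_\eta,b_{\eta'})$, and count powers of $m_s-m_d$ by $\epsilon$.

The current of Ref.~\cite{FJSS14} is the Noether current of the kinetic term. Its part linear in the fields is a gradient and feeds only $f_-$. Its bilinear part makes $f_+$ an element of a rotation matrix. At tree level, therefore, $F_{ds}=F_{sd}=(R_K)_{11}$ for every potential, with or without glueballs. The lattice gives $F_{ds}/F_{sd}=1.18(1)$ at $q^2=0$ \cite{FNAL}. Refining the potential cannot remove this discrepancy, so we allow a general current.

\subsection{The general current and its sum rules}

Take $n$ pseudoscalar nonets of any quark structure and any number of flavor singlets, such as glueballs. Let the Lagrangian and the current be arbitrary SU(3)-covariant functions of the fields, their derivatives and the quark mass matrix. We work at tree level and set $z=p'^2$.

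After the shift to the vacuum, a term quadratic in the nonets has both fields in one flavor trace, or one field in each of two traces. This includes terms with a pair of Levi-Civita flavor tensors, which reduce to traces. Likewise, in the weak vertex the nonet either carries the flavor indices of the $D$ meson and the current, or stands in its own trace. There are thus four coefficient functions:
\begin{itemize}
\item The single-trace terms give an $n\times n$ inverse propagator $K(x,y)$ for the component with antiquark mass $x$ and quark mass $y$.
\item The corresponding weak vertex, the coefficient of $(p+p')_\mu$, is a column $B(x,y)$.
\item The double-trace terms give a matrix $W(x,y)=W(y,x)^T$, which links the flavor-diagonal components with quark masses $x$ and $y$.
\item A column $E(x,y)$ lets the current annihilate a $D$ meson with spectator mass $x$ and emit the diagonal component with quark mass $y$.
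\end{itemize}
All four depend on $z$. The vertices also depend on $q^2$, so vector meson poles are included. Their dependence on symmetric functions of $m_u,m_d,m_s$ is held fixed at the physical point. Eliminating the singlet fields adds to $W$ and $E$, and produces a direct exchange term $w(x,y)=w(y,x)$. The model of Ref.~\cite{FJSS14} is the case $n=2$, $B=(1,0)^T$, $E=w=0$, with $K$ equal to a squared-mass matrix minus $z$.

In the flavor-diagonal sector, with $k,l=u,d,s$, the full inverse propagator and the source provided by $D_i$ are
\begin{equation}
{\cal K}_{kl}=\delta_{kl}K(m_k,m_k)+W(m_k,m_l),\qquad
(J_i)_k=\delta_{ik}B(m_i,m_i)+E(m_i,m_k).
\end{equation}
Consider the exchange amplitude
\begin{equation}
T_{ij}(z)=J_i^T{\cal K}^{-1}J_j+w(m_i,m_j).
\end{equation}
The coefficients of $1/(m_P^2-z)$ in $T_{dd}$, $T_{ds}$ and $T_{ss}$ are $a_P^2$, $a_Pb_P$ and $b_P^2$. Define
\begin{equation}
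v(x)=K(x,x)^{-1}B(x,x),\qquad u_k(x)=E(x,m_k)-W(m_k,x)v(x).
\end{equation}
Then $J_i={\cal K}\hat v_i+u(m_i)$, where $(\hat v_i)_k=\delta_{ik}v(m_i)$. Substitution gives, without any expansion,
\begin{align}
T_{ij}&=\delta_{ij}\,(B^TK^{-1}B)(m_i,m_i)+H(m_i,m_j),\label{T}\\
H(x,y)&=v(x)^TE(y,x)+E(x,y)^Tv(y)-v(x)^TW(x,y)v(y)+u(x)^T{\cal K}^{-1}u(y)+w(x,y).\label{H}
\end{align}
Thus one symmetric function of two masses contains all the mixing between flavors.

We assume that the lightest nonet is separated from the heavier states. Precisely, a contour ${\cal C}$ in the $z$ plane encloses the $\pi^0$, $\eta$ and $\eta'$ poles and the lowest pole of $K(x,y)^{-1}$ for all $x,y\in[m_d,m_s]$. It encloses no other singularity, and on it the coefficient functions are smooth in $x$ and $y$. Put
\begin{equation}
F(x,y)^2=-\oint_{\cal C}\frac{dz}{2\pi i}\,(B^TK^{-1}B)(x,y),\qquad
h(x,y)=-\oint_{\cal C}\frac{dz}{2\pi i}\,H(x,y).
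\end{equation}
The terms $W$, $E$ and $w$ do not act on off-diagonal mesons. Hence $F_{dd}$, $F_{ds}$ and $F_{sd}$ are values of $F(x,y)$. We write $F_{ss}=F(m_s,m_s)$ and $h_{ij}=h(m_i,m_j)$.

Integrating Eq.~(\ref{T}) and removing the $\pi^0$ term with Eq.~(\ref{iso}), we find
\begin{equation}
{\bf a}\cdot{\bf a}=\tfrac12F_{dd}^2+h_{dd},\qquad
{\bf a}\cdot{\bf b}=h_{ds},\qquad
{\bf b}\cdot{\bf b}=F_{ss}^2+h_{ss}.
\label{gram}
\end{equation}
Two combinations contain only differences of $h$. They are our sum rules:
\begin{align}
\Sigma^2\equiv(a_\eta-b_\eta)^2+(a_{\eta'}-b_{\eta'})^2&=\tfrac12F_{dd}^2+F_{ss}^2+r_2,
&r_2&=\int_{m_d}^{m_s}\!dx\int_{m_d}^{m_s}\!dy\;\partial_x\partial_yh(x,y),\label{SR1}\\
a_\eta(a_\eta-b_\eta)+a_{\eta'}(a_{\eta'}-b_{\eta'})&=\tfrac12F_{dd}^2+r_1,
&r_1&=-\int_{m_d}^{m_s}\!dy\;\partial_yh(m_d,y).\label{SR2}
\end{align}
They hold at every $q^2$.

At large $N_c$, QCD is a tree-level meson theory of this kind \cite{Witten}. There we fix the separation into single and double traces by quark lines. The functions $K$ and $B$ are the connected parts, so $F_{ss}$ is the $D_s\to\eta_s$ form factor computed on the lattice without annihilation diagrams. The OZI-violating terms $W$, $E$ and $w$ are of order $1/N_c$. Meson loops have the same flavor structure and can be absorbed in the coefficient functions, provided the multi-meson cuts inside ${\cal C}$ are neglected along with the $\eta$ and $\eta'$ widths.

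Every term of Eq.~(\ref{H}) contains $W$, $E$ or $w$, and the propagators are bounded on ${\cal C}$. Therefore
\begin{equation}
h=O(1/N_c),\qquad r_1=O(\epsilon/N_c),\qquad r_2=O(\epsilon^2/N_c).
\label{orders}
\end{equation}
These orders hold even when the mixing angle is large. A large angle comes from small separations between poles inside ${\cal C}$, and those separations do not control the integrand on ${\cal C}$.

The anomalous $\eta'$ mass by itself does not contribute to $h$. To see this, take one nonet with $K=m^2(x,y)-z$, with $B$ and $W$ independent of $z$, and with $E=w=0$. All poles of $H$ then lie inside ${\cal C}$ and $H=O(z^{-2})$ at infinity. Hence $h=0$, however large $W$ is.

\subsection{A form that needs only U-spin}

The first sum rule has a version that requires neither a meson Lagrangian nor large $N_c$. In QCD, consider
\begin{equation}
{\cal R}=\sum_{P=\pi^0,\eta,\eta'}(a_P-b_P)^2-F_{ds}^2-F_{sd}^2
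\end{equation}
as a function of $\delta=m_s-m_d$, at fixed $m_u$, $m_s+m_d$ and $q^2$. As in any flavor expansion, we assume that it is twice differentiable. We use the reflection argument of Ref.~\cite{GGPS}.

Renaming $d\leftrightarrow s$ reverses $\delta$. It exchanges $D^+$ with $D_s^+$, the two currents with each other, and $K^0$ with $\bar K^0$. It maps each of the three neutral mass eigenstates to its counterpart of the same mass, up to a sign. Thus $(a_P,b_P)\to\pm(b_P,a_P)$ and $F_{ds}\leftrightarrow F_{sd}$, and ${\cal R}$ is even in $\delta$.

At $\delta=0$, U-spin is exact. One neutral state forms a triplet with $K^0$ and $\bar K^0$, and the other two are singlets. For the singlets, $a_P=b_P$. For the triplet there is one reduced amplitude $F$, with $F_{ds}=F_{sd}=F$ and $a_P=-b_P=F/\sqrt2$. So ${\cal R}(0)=2F^2-2F^2=0$.

It follows that ${\cal R}=O(\delta^2)$. Using Eq.~(\ref{iso}) at the physical point,
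\begin{equation}
\Sigma^2=F_{ds}^2+F_{sd}^2-\tfrac12F_{dd}^2+O(\epsilon^2).
\label{SRU}
\end{equation}
Together with isospin, this links all seven channels of Ref.~\cite{FJSS14} to the two $D_s^+\to\eta(\eta')$ channels. Its right side differs from that of Eq.~(\ref{SR1}) by $F_{dd}^2+F_{ss}^2-F_{ds}^2-F_{sd}^2$, which vanishes if the form factors do not depend on the spectator mass.

No other relation among these form factors is free of first-order SU(3) breaking. Let $\Phi$ be the octet matrix with $\eta$ in the eighth place, and let $\chi={\rm diag}(0,0,1)$. Through first order in $\chi$, the most general flavor matrix of amplitudes, mixing included, is
\begin{equation}
c_0\Phi+c_1\chi\Phi+c_2\Phi\chi+c_3{\rm Tr}(\chi\Phi)\,{\bf 1}+(c_4{\bf 1}+c_5\chi)\eta'.
\end{equation}
It gives
\begin{gather}
F_{dd}=c_0,\qquad F_{ds}=c_0+c_1,\qquad F_{sd}=c_0+c_2,\qquad a_{\eta'}=c_4,\qquad b_{\eta'}=c_4+c_5,\nonumber\\
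\sqrt6\,a_\eta=c_0-2c_3,\qquad \sqrt6\,b_\eta=-2(c_0+c_1+c_2+c_3).
\label{first}
\end{gather}
The first six equations determine the six coefficients. Exactly one constraint remains,
\begin{equation}
\sqrt6\,(a_\eta-b_\eta)=2F_{ds}+2F_{sd}-F_{dd},
\label{lin}
\end{equation}
and it is the linearization of Eq.~(\ref{SRU}).

Chiral logarithms are a possible danger, since the physical $m_d$ is close to zero. Bijnens and Jemos computed them at one loop in hard-pion chiral perturbation theory, away from the endpoint in $q^2$. Equation (34) of Ref.~\cite{BJ} can be rewritten as follows. A form factor with spectator $x$ and daughter $y$ is multiplied by $1+L_{xy}$, where
\begin{equation}
L_{xy}=3g^2\lambda_x+\lambda_y,\qquad
\lambda_d=\tfrac38A_\pi+\tfrac14A_K+\tfrac1{24}A_\eta,\qquad
\lambda_s=\tfrac12A_K+\tfrac16A_\eta .
\end{equation}
Here $g$ is the heavy-meson axial coupling and $A_P\propto m_P^2\ln(m_P^2/\mu^2)$. The form factor $a_\eta$ carries $L_{dd}$ and $b_\eta$ carries $L_{ss}$. The violation of Eq.~(\ref{lin}) is then proportional to $L_{dd}+L_{ss}-L_{ds}-L_{sd}$, which is zero. These logarithms cancel for any $g$.

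\section{Semileptonic $D$ decays}

\subsection{$D\to\pi e^+\nu_e$, $D\to\bar Ke^+\nu_e$ and $D_s^+\to K^0e^+\nu_e$}

These channels supply the input. From here on, form factors are quoted at $q^2=0$. Ref.~\cite{FNAL} gives
\begin{equation}
F_{dd}=0.6300(51),\qquad F_{ds}=0.7452(31),\qquad F_{sd}=0.6307(20).
\end{equation}
The lattice $D_s\to\eta_s$ and $D\to K$ form factors agree to 2\% \cite{HPQCD}, so we take $F_{ss}=F_{ds}(1\pm0.02)$. Then
\begin{equation}
\tfrac12F_{dd}^2=0.1985(32),\qquad F_{ss}^2=0.555(23).
\label{inputs}
\end{equation}
We allow a further $\pm0.007$ in the $\pi^0$ term $\frac12F_{dd}^2$ for isospin breaking, which corresponds to $\pi^0$--$\eta$ mixing at the percent level. We allow $\pm1\%$ in the common normalization of the lattice form factors for radiative corrections. Errors are treated as independent and added in quadrature.

\subsection{$D^+\to\eta(\eta')e^+\nu_e$ and $D_s^+\to\eta(\eta')e^+\nu_e$}

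The BESIII measurements \cite{Beta,Betap,BDs}, with $|V_{cd}|=0.22487$ and $|V_{cs}|=0.97349$ \cite{pdg}, give
\begin{equation}
a_\eta=0.345(9),\qquad a_{\eta'}=0.263(26),\qquad b_\eta=-0.464(10),\qquad b_{\eta'}=0.539(26).
\label{data}
\end{equation}
Experiment fixes only the magnitudes. The signs of $a_P$ are a convention. The relative signs are those of the symmetric limit of Eq.~(\ref{first}), which we assume are not reversed by SU(3) breaking.

The sizes of $r_1$ and $r_2$ must be estimated. The $D_s^+$ data and Eq.~(\ref{gram}) give $h_{ss}=-0.05(4)$, with no use of $D^+$ data. We take $|h|\sim0.05$ and a factor $0.3$ for each power of $\epsilon$; for comparison, $F_{ds}/F_{dd}-1=0.18$. This gives
\begin{equation}
r_1=0\pm0.015,\qquad r_2=0\pm0.005.
\label{rem}
\end{equation}
These are power-counting estimates, not bounds. The $D^+$ data support the scale chosen for $h$, since they give $h_{dd}=-0.010(15)$ and $h_{ds}=-0.018(17)$.

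Equation (\ref{SR1}) now predicts $\Sigma^2=0.754(29)$, while Eq.~(\ref{data}) gives $\Sigma^2=0.809^2+0.276^2=0.731(30)$. Thus
\begin{equation}
\Sigma_{\rm theory}=0.868\pm0.017,\qquad \Sigma_{\rm experiment}=0.855\pm0.017.
\label{Sigma}
\end{equation}
The theoretical central value uses no property of the $\eta$ or $\eta'$. Its largest error comes from $F_{ss}$, a connected lattice quantity. Tripling the estimate of $r_2$ would raise the total error only to $0.018$. The U-spin form, Eq.~(\ref{SRU}), gives $0.869$.

For comparison, the four form factors of Ref.~\cite{HCY} give $\Sigma=0.85$. The uncertainty of their chiral mass parameter, taken as common to the four, alone contributes $^{+0.07}_{-0.05}$. Equation (\ref{Sigma}) is three to four times more precise.

\subsection{$D^+\to\eta e^+\nu_e$}

The second sum rule needs no kaon or $\eta_s$ input. Completing the square in Eq.~(\ref{SR2}) and taking the positive root, we get
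\begin{equation}
a_\eta=\tfrac12b_\eta+\sqrt{\tfrac12F_{dd}^2+\tfrac14\left(b_\eta^2+b_{\eta'}^2\right)-\left(a_{\eta'}-\tfrac12b_{\eta'}\right)^2+r_1}\;.
\label{aeta}
\end{equation}
This is stationary in $a_{\eta'}$ at $b_{\eta'}/2=0.27$, very near the measured value. Any $a_{\eta'}$ between $0.21$ and $0.33$ gives the same result to about $0.003$. In effect, the $\pi$ and $D_s^+$ channels alone determine $a_\eta$:
\begin{equation}
f_+^{D^+\to\eta}(0)=-0.232+\sqrt{0.3249}=0.338\pm0.007\pm0.015.
\label{pred}
\end{equation}
The first error comes from $b_\eta$, $b_{\eta'}$ and $F_{dd}$, which contribute $0.003$, $0.006$ and $0.003$. The second comes from $r_1$, isospin breaking and radiative corrections. As a check, solving Eq.~(\ref{SR1}) for $a_\eta$ gives $0.359\pm0.016\pm0.017$, which does not depend on $r_1$.

Table~\ref{tab} compares Eq.~(\ref{pred}) with other determinations. Unlike the light-cone calculations, it takes the $D_s^+$ form factors from experiment. In exchange, it needs no mixing parameters. The error budget of Ref.~\cite{HCY} does not include those parameters, and the set used there was selected by comparison with BESIII data. An error similar to ours has been quoted within a fixed mixing scheme \cite{Hu}.

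\begin{table}[htbp]
\caption{Form factors at $q^2=0$. The entry for $\Sigma$ from Ref.~\cite{HCY} is our evaluation, described in Sec.~III\,B.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\Sigma$ & $f_+^{D^+\to\eta}(0)$\\ \hline
Light-cone sum rules \cite{MR} & --- & $0.380\pm0.130$\\
Light-cone sum rules \cite{HCY} & $0.85^{+0.07}_{-0.05}$ & $0.370^{+0.031}_{-0.024}$\\
This work & $0.868\pm0.017$ & $0.338\pm0.017$\\
Experiment \cite{Beta,Betap,BDs} & $0.855\pm0.017$ & $0.345\pm0.009$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To obtain the width we assume the single-pole shape of Appendix A. The result is
\begin{equation}
\Gamma(D^+\to\eta e^+\nu_e)=(5.6\pm0.5\pm0.3)\times10^{-16}\ {\rm GeV},\qquad
{\cal B}=(8.7\pm0.9\pm0.4)\times10^{-4},
\end{equation}
where the last error is due to the shape. The measured branching fraction is $(9.75\pm0.40)\times10^{-4}$ \cite{Beta}, about one standard deviation higher. In this channel Ref.~\cite{FJSS14} reached the order of magnitude, and Ref.~\cite{MR} gives $(11.4^{+8.9}_{-6.4})\times10^{-4}$.

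\subsection{$D^+$ and $D_s^+$ decays to scalars}

Section II used only the flavor structure of the current. For the axial current, Eqs.~(\ref{gram})--(\ref{SR2}) therefore hold at tree level with $(\pi,K,\eta,\eta')$ replaced by $(a_0,\kappa,\sigma,f_0)$. The powers of $\epsilon$ in the remainders are unchanged, but $h$ need not be small for four-quark states.

The U-spin form does not need narrow resonances. Let $X$ run over all hadronic states with $J^P=0^+$ and the appropriate flavor, and let $\rho(m_X^2)$ be a fixed smooth weight supported in the physical region. Then, under the same differentiability assumption,
\begin{equation}
\sum_X\rho\,|a_X-b_X|^2=\sum_X\rho\,|F_{ds}(X)|^2+\sum_X\rho\,|F_{sd}(X)|^2+O(\epsilon^2).
\label{scalar}
\end{equation}
Indeed, the sums do not depend on the basis of states, so each side is even in $\delta$. At $\delta=0$ only U-spin singlets and triplets are produced. The singlets cancel on the left, and each triplet contributes equally to the two sides.

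Equation (\ref{scalar}) holds for every quark substructure, so the flavor pattern can reveal substructure only through the remaining function $h$. For example, in the SU(3) limit of the model of Ref.~\cite{FJSS14}, Eq.~(\ref{gram}) gives $F^2=P_8$ and $h=(P_1-P_8)/3$. Here $P_8$ and $P_1$ are the two-quark probabilities of the light octet and singlet. The ratio proposed by Wang and L\"u \cite{WL} is, at the level of form factors, $1+2h_{dd}/F_{dd}^2$.

\section{Summary and discussion}

We have replaced the rotation-matrix predictions of Ref.~\cite{FJSS14} by the sum rules (\ref{SR1}) and (\ref{SR2}). They allow any potential, any number of nonets and glueballs, and any momentum dependence of the current. Their remainders are $O(\epsilon^2/N_c)$ and $O(\epsilon/N_c)$. The first also has a form that follows from U-spin alone, and it is the only relation among these form factors, beyond isospin, that survives general first-order SU(3) breaking. Numerically, the sum rules fix $\Sigma$ to 2\% and $f_+^{D\to\eta}(0)$ to 5\%, and both values agree with experiment.

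The orders of the remainders are derived, but their sizes in Eq.~(\ref{rem}) are estimated. We use the lattice results for $\pi$ and $K$ and do not improve them. The sum rules are only weakly sensitive to $a_{\eta'}$, so they give no competitive prediction for $D^+\to\eta'e^+\nu_e$ by itself. We have not tested the scalar relation, which requires the relative phases of $D^+$ and $D_s^+$ amplitudes.

The most useful next input is a lattice value of $F_{ss}$ as precise as that of $F_{ds}$. It would bring the error on $\Sigma$ close to 1\% without the calculation of any disconnected diagram.

\appendix
\section{Kinematics}

For parent mass $M$, daughter mass $m$ and massless leptons,
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cj}|^2}{24\pi^3}\,|{\bf p}'|^3f_+(q^2)^2 .
\end{equation}
We take $f_+(q^2)=f_+(0)/(1-q^2/\Lambda^2)$ with $\Lambda=1.9\pm0.1$ GeV. Single-pole fits to $D^0\to K^-$ and $D^0\to\pi^-$ both give values near $1.9$ GeV \cite{Bpole}. This assumption enters only the conversion of Eq.~(\ref{pred}) to a width.

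With $t=(M-m)^2$ and $q^2=t(1-\xi)$,
\begin{equation}
\Gamma=\frac{G_F^2|V_{cj}|^2}{24\pi^3}f_+(0)^2\,I,\qquad
I=\frac{t^{5/2}}{8M^3}\int_0^1d\xi\,\frac{\xi^{3/2}(4Mm+t\xi)^{3/2}}{[1-t(1-\xi)/\Lambda^2]^2}.
\end{equation}
The three-point Gauss rule for the weight $\frac52\xi^{3/2}$ has nodes $0.920$, $0.624$, $0.256$ and weights $0.441$, $0.449$, $0.110$. For $M=1.8697$ GeV and $m=0.5479$ GeV it gives $I=0.552$, $0.526$ and $0.506$ GeV$^5$ at $\Lambda=1.8$, $1.9$ and $2.0$ GeV. The central value corresponds to $\Gamma=4.86\times10^{-15}\,a_\eta^2$ GeV. The branching fraction uses $\tau(D^+)=1.033$ ps \cite{pdg}.

\begin{thebibliography}{99}
\bibitem{FJSS11} A.~H.~Fariborz, R.~Jora, J.~Schechter and M.~N.~Shahid, Phys. Rev. D {\bf 84}, 094024 (2011).
\bibitem{FJSS14} A.~H.~Fariborz, R.~Jora, J.~Schechter and M.~N.~Shahid, arXiv:1407.7176.
\bibitem{global} A.~H.~Fariborz, R.~Jora and J.~Schechter, Phys. Rev. D {\bf 79}, 074014 (2009).
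\bibitem{FNAL} A.~Bazavov {\it et al.} (Fermilab Lattice and MILC), Phys. Rev. D {\bf 107}, 094516 (2023), arXiv:2212.12648.
\bibitem{Bali} G.~S.~Bali, S.~Collins, S.~D\"urr and I.~Kanamori, arXiv:1406.5449.
\bibitem{MR} B.~Meli\'c and M.~Reboud, JHEP {\bf 10}, 025 (2025), arXiv:2507.13734.
\bibitem{HCY} X.-E.~Huang, S.~Cheng and D.-L.~Yao, arXiv:2601.14915.
\bibitem{FKS} T.~Feldmann, P.~Kroll and B.~Stech, Phys. Rev. D {\bf 58}, 114006 (1998).
\bibitem{DRB} C.~Di~Donato, G.~Ricciardi and I.~Bigi, Phys. Rev. D {\bf 85}, 013016 (2012).
\bibitem{BNSV} C.~Bolognani, U.~Nierste, S.~Schacht and K.~K.~Vos, arXiv:2410.08138.
\bibitem{Leut} H.~Leutwyler, Nucl. Phys. B Proc. Suppl. {\bf 64}, 223 (1998).
\bibitem{GGPS} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht, arXiv:2602.22320.
\bibitem{BG} C.~Bernard and M.~Golterman, Phys. Rev. D {\bf 49}, 486 (1994).
\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 156}, 269 (1979); {\bf 160}, 57 (1979).
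\bibitem{BJ} J.~Bijnens and I.~Jemos, arXiv:1011.6531.
\bibitem{HPQCD} J.~Koponen {\it et al.} (HPQCD), arXiv:1305.1462.
\bibitem{Beta} M.~Ablikim {\it et al.} (BESIII), arXiv:2506.02521.
\bibitem{Betap} M.~Ablikim {\it et al.} (BESIII), arXiv:2410.08603.
\bibitem{BDs} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. D {\bf 108}, 092003 (2023).
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Hu} D.-D.~Hu {\it et al.}, arXiv:2307.04640.
\bibitem{WL} W.~Wang and C.-D.~L\"u, Phys. Rev. D {\bf 82}, 034016 (2010).
\bibitem{Bpole} M.~Ablikim {\it et al.} (BESIII), Phys. Rev. D {\bf 92}, 072012 (2015).
\end{thebibliography}

\end{document}
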